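\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Xkb}{X_{\bar{k}}}
\newcommand{\Deltakb}{\Delta_{\bar{k}}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}

\title{Common non-lc places and equivariant K-stability}
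\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhuang's theorem that an equivariantly K-semistable log Fano pair is geometrically K-semistable, and that the same holds for K-polystability when the group is reductive. The main step is a minimax property of log discrepancies, which follows directly from the Koll\'ar--Shokurov connectedness theorem.
\end{abstract}

\maketitle

\section{Introduction}

The K-stability of a Fano variety \cite{Tia97,Don02} is a sign condition on all of its test configurations. When the variety has symmetries, or is defined over a field that is not algebraically closed, one would like to examine only the test configurations that respect these structures. This was shown to suffice for reductive groups acting on Fano manifolds \cite{DS16}, for tori \cite{LX20,LWX21}, for finite groups \cite{LZ22}, and in general by Zhuang \cite[Theorem 1.1]{Zhu21}. The purpose of this note is to give a simpler proof of Zhuang's theorem.

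\begin{thm}[=Corollary \ref{cor:equivariant}] \label{main:equivariant}
Let $(X,\Delta)$ be a log Fano pair over a field $k$ of characteristic zero, and let $G$ be an algebraic group over $k$ acting on it.
\begin{enumerate}
\item $G$-equivariant K-semistability of $(X,\Delta)$ implies K-semistability of $(\Xkb,\Deltakb)$.
\item For reductive $G$, $G$-equivariant K-polystability of $(X,\Delta)$ implies K-polystability of $(\Xkb,\Deltakb)$.
\end{enumerate}
\end{thm}

The heart of the matter is the following quantitative statement \cite[Theorem 1.2]{Zhu21}, which we also recover in full. One may take $G=\Aut(X,\Delta)$.

\begin{thm}[=Theorem \ref{thm:delta}] \label{main:delta}
In the same setting, if $(\Xkb,\Deltakb)$ is not K-semistable, then $\delta(\Xkb,\Deltakb)$ is the infimum of $A_{X,\Delta}(E)/S(E)$ over the $G$-invariant geometrically irreducible lc places of complements $E$.
\end{thm}

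Several proofs are known. Zhuang extends Theorem \ref{main:delta} to weighted sums of linear series on pairs over a base and argues by induction on the dimension, using minimal lc centers, plt blowups, inversion of adjunction and the method of \cite{AZ22}. Theorem \ref{main:equivariant}(1) can also be deduced from the existence and uniqueness of an optimal destabilizing object: the minimizer of the normalized volume on the cone \cite{XZ21}, the minimizer of the $H$-functional \cite{BLXZ23}, or an optimal test configuration \cite{BHLLX21,LXZ22}. A textbook treatment is given in \cite[Section 4.4]{Xu25}. For polarized manifolds with a connected reductive group, there is an analytic proof of the K-semistable statement in \cite[Theorem 5.1]{TZ26}.

Here is the idea of our proof. Suppose that every convex combination of some anticanonical $\bQ$-divisors fails to be lc. Along a segment of such divisors, the non-lc locus on a log resolution is nonempty and connected, so it cannot pass between two disjoint sets. This forces the divisors to have a \emph{common} non-lc place (Lemma \ref{lem:minimax}). It follows that the filtrations of $H^0(X,-m(K_X+\Delta))$ that are dominated by a divisorial valuation, shifted by its log discrepancy, are closed under taking midpoints. By the parallelogram law, such a filtration that almost minimizes a sum of squares is almost invariant. This already produces an invariant linear series with small log canonical threshold, and tie-breaking gives the invariant divisor.

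The plan of combining convexity with a strictly convex function of a filtration goes back to Kempf \cite{Kem78}. For its use in K-stability see \cite{BLXZ23} and \cite[Sections 3.5 and 4.4]{Xu25}, the closest earlier work. We claim no novelty for this plan, nor for working in a single degree $m$. The simplification lies in two points. First, the convexity in \cite{BLXZ23} comes from an inequality for graded sequences of ideals on the cone \cite[Theorem 3.11]{XZ21}, which rests on the summation formula for multiplier ideals \cite{Mus02,Tak06}. We replace all of this by Lemmas \ref{lem:minimax} and \ref{lem:midpoint}, whose only geometric input is connectedness. Second, we never need a minimizer to exist, so that no compactness argument, no log canonical thresholds in families and no non-divisorial valuations occur. There is also no induction on the dimension and no adjunction.

The other ingredients are borrowed. Deriving a minimax theorem from connectedness is a classical idea, see \cite{Ter72}. Comparing a filtration with its translate in a common basis is taken from \cite{Zhu21}, and Lemma \ref{lem:tiebreak} is a short form of the standard equivariant tie-breaking, cf.\ \cite[Lemma 4.8]{Zhu21}. The passage from (1) to (2) follows Zhuang as well: it applies Kempf's theorem in the parameter space of K-semistable pairs. For this last step, and only there, we quote the K-moduli theorem \cite[Theorem 2.21]{XZ20} over $\kbar$, which predates \cite{Zhu21}. No result of \cite{Zhu21} is used.

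Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:common} contains the new argument, and Theorems \ref{main:equivariant} and \ref{main:delta} are deduced in Section \ref{sec:equivariant}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and conventions}

We use the terminology of \cite{KM98}. Throughout, $(X,\Delta)$ is a log Fano pair over $k$. Thus $X$ is normal, projective and geometrically irreducible, $\Delta$ is an effective $\bQ$-divisor, the pair is klt, and $L:=-(K_X+\Delta)$ is ample. Whenever we take sections of $mL$, the positive integer $m$ is such that $mL$ is Cartier. We write $A(E)=A_{X,\Delta}(E)>0$ for the log discrepancy of a prime divisor $E$ over $X$. A \emph{divisorial valuation} is one of the form $v=a\cdot\ord_E$ with $a\in\bR_{>0}$, and $A(v):=aA(E)$. For a nonzero space of sections $W$ we put $v(W)=\min_{0\ne s\in W}v(s)$. We call $E$ an \emph{lc place of a complement} if $(X,\Delta+D)$ is lc and $A(E)=\ord_E(D)$ for some effective $D\sim_\bQ L$.

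We fix an action of an algebraic group $G$ on $(X,\Delta)$ and set
\[
\Gamma:=G(\kbar)\rtimes\Gal(\kbar/k).
\]
This group acts on the scheme $\Xkb$ and preserves $\Deltakb$ and log discrepancies. Each $g\in\Gamma$ induces a semilinear bijection $g^*$ of $H^0(\Xkb,mL)$. Since the characteristic is zero, a subspace or a closed subvariety is $\Gamma$-stable exactly when it is defined over $k$ and $G$-invariant.

A \emph{norm} on an $N$-dimensional vector space $V$ is a function $\chi\colon V\setminus\{0\}\to\bQ$ of the form
\[
\chi\Big(\sum a_is_i\Big)=\min\{x_i\mid a_i\neq0\},
\]
where $s_1,\dots,s_N$ is a basis and $x_1,\dots,x_N\in\bQ$. We then call the basis \emph{compatible} with $\chi$. The \emph{weights} $x_i=\chi(s_i)$ are the jumping numbers of the filtration by the subspaces $\{\chi\ge\lambda\}\cup\{0\}$, so up to order they depend only on $\chi$. Any two norms have a common compatible basis, because any two flags do (see e.g.\ \cite[Lemma 3.1]{AZ22}).

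\subsection{Test configurations and K-moduli}

A \emph{$G$-equivariant test configuration} of $(X,\Delta)$ is a normal variety $\cX$, flat and projective over $\bA^1_k$, with a relatively ample line bundle $\cL$, an action of $G\times\bG_m$ on $(\cX,\cL)$ lifting the scaling action of $\bG_m$ on $\bA^1$, and an equivariant identification with $(X,rL)\times(\bA^1\setminus\{0\})$ away from $0$, for some $r>0$. It carries the closure $\Delta_\cX$ of $\Delta\times(\bA^1\setminus\{0\})$. It is a \emph{product} if $(\cX,\Delta_\cX;\cL)\cong(X,\Delta;rL)\times\bA^1$. We denote its generalized Futaki invariant by $\Fut$, see \cite{Don02,Fuj19}.

The pair is \emph{$G$-equivariantly K-semistable} if $\Fut\ge0$ for all such test configurations. It is \emph{$G$-equivariantly K-polystable} if in addition $\Fut=0$ only for products. K-semistability and K-polystability of $(\Xkb,\Deltakb)$ are these notions over $\kbar$ for the trivial group.

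The next two results are needed only for Theorem \ref{main:equivariant}(2).

\begin{thm}[{\cite[Theorem 2.21 and its proof]{XZ20}, see also \cite{ABHLX20}}] \label{thm:moduli}
Fix a dimension, a volume and a common denominator for the coefficients of the boundary. For sufficiently divisible $m$, the K-semistable log Fano pairs over $\kbar$ with these data, embedded in $\bP^{N-1}$ by the complete linear series $|mL|$, are parametrized by a scheme $P$ of finite type. The stack $[P/\PGL_N]$ has a good moduli space, and the closed orbits in $P$ are those of the K-polystable pairs.
\end{thm}

Two $\kbar$-points of $P$ lie in the same orbit exactly when the pairs are isomorphic. The scheme $P$ and its universal family are defined over $k$, since the parameter spaces of embedded pairs are, and K-semistability is preserved by Galois conjugation.

\begin{thm}[{\cite[Corollary 4.5]{Kem78}}] \label{thm:kempf}
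Let a connected reductive group $H$ act on an affine variety $U$, all over $k$. Let $x\in U(k)$ be fixed by a reductive $k$-subgroup $G'\subseteq H$. Let $C\subseteq U$ be an $H$-invariant closed subset, defined over $k$, that meets $\overline{Hx}$ and does not contain $x$. Then there is a one-parameter subgroup $\rho\colon\bG_m\to H$, defined over $k$ and commuting with $G'$, such that $\lim_{t\to0}\rho(t)x$ exists and lies in $C$.
\end{thm}

\subsection{Stability thresholds}

An \emph{$m$-basis type divisor} is a divisor $\frac1{mN}\sum_{i=1}^N\{s_i=0\}$, where $s_1,\dots,s_N$ is a basis of $H^0(\Xkb,mL)$. For a divisor $E$ over $\Xkb$, let $S_m(E)$ be the largest order of such a divisor along $E$. Set
\[
S(E)=\lim_{m\to\infty}S_m(E),\qquad \delta(\Xkb,\Deltakb)=\inf_E\frac{A(E)}{S(E)}.
\]
A geometrically irreducible divisor over $X$ is identified with its base change to $\kbar$.

\begin{thm} \label{thm:criterion}
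The following hold.
\begin{enumerate}
\item \textup{(\cite{Fuj19,Li17,FO18,BJ20})} $(\Xkb,\Deltakb)$ is K-semistable if and only if $\delta(\Xkb,\Deltakb)\ge1$.
\item \textup{(\cite[Corollary 3.6]{BJ20}, \cite[Theorem 3.33]{Xu25})} For every $\epsilon>0$ there is $m_0$ such that $S_m(E)\le(1+\epsilon)S(E)$ for all $m\ge m_0$ and all divisors $E$ over $\Xkb$.
\end{enumerate}
\end{thm}

Invariant divisors are turned into test configurations in the usual way.

\begin{prop} \label{prop:tc}
If $(X,\Delta)$ is $G$-equivariantly K-semistable, then $A(E)\ge S(E)$ for every $G$-invariant geometrically irreducible lc place of a complement $E$.
\end{prop}

\begin{proof}
Let $D$ be the complement. For small rational $\epsilon>0$ the pair $(X,\Delta+(1-\epsilon)D)$ is log Fano, and $E$ has log discrepancy less than $1$ with respect to it. By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}, over $\kbar$ the divisor $E$ lies on a model of $X$ of Fano type, and so the algebra
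\[
\bigoplus_{m\in r\bN}\ \bigoplus_{j\in\bZ}\ t^{-j}\,\{s\in H^0(X,mL)\mid \ord_E(s)\ge j\}
\]
is finitely generated over $k[t]$. For sufficiently divisible $r$, its Proj is a test configuration whose Futaki invariant is a positive multiple of $A(E)-S(E)$, by \cite[Theorem 5.2 and Section 6]{Fuj19}. It is $G$-equivariant because $G$ acts on the algebra and preserves both gradings.
\end{proof}

\subsection{Connectedness}

Here we work over $\kbar$. Let $\pi\colon Y\to X$ be a log resolution, and write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Let $B$ be an effective $\bR$-divisor on $Y$ such that $\Supp(B)\cup\Supp(\Delta_Y)$ has simple normal crossings. Define
\[
Z(B):=\text{the union of the prime divisors }E\subseteq Y\text{ with }\ord_E(B)>A(E).
\]
If $\ord_E(B)>A(E)$ for some divisor $E$ over $Y$, then $Z(B)\ne\emptyset$, since log canonicity can be tested on a log resolution. We need the Koll\'ar--Shokurov connectedness theorem in the following form, and recall its proof (cf.\ \cite[Theorem 5.48]{KM98}).

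\begin{lem} \label{lem:connected}
If $\pi^*L-B$ is nef, then $Z(B)$ is connected or empty.
\end{lem}

\begin{proof}
Let $\Theta=\Delta_Y+(1-\epsilon)B$ with $0<\epsilon\ll1$. Write $\lfloor\Theta\rfloor=T-R$, where $T$ and $R$ are effective without common components. Then $\Supp(T)=Z(B)$, and $R$ is $\pi$-exceptional. The divisor $-(K_Y+\Theta)=(1-\epsilon)(\pi^*L-B)+\epsilon\pi^*L$ is nef and big. Hence $H^1(Y,\cO_Y(R-T))=0$ by Kawamata--Viehweg vanishing for $\bR$-divisors \cite[Section 3.2]{Fjn17}. So $H^0(Y,\cO_Y(R))=\kbar$ surjects onto $H^0(T,\cO_T(R))$, which contains $H^0(T,\cO_T)$.
\end{proof}

\section{Common non-lc places} \label{sec:common}

In this section we work over $\kbar$, drop it from the notation, and fix a rational number $0<c\le1$. Our goal is the following statement.

\begin{thm} \label{thm:common}
Suppose that $(X,\Delta+cD_0)$ is not lc for some $m$-basis type divisor $D_0$. Then there are an $m$-basis type divisor $D$ and a divisorial valuation $v$ such that
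\[
A(v)<c\cdot v(g^*D)\quad\text{for all }g\in\Gamma.
\]
\end{thm}

The bound $c\le1$ cannot be dropped, as the action of $\PGL_2$ on $\bP^1$ shows.

For a divisorial valuation $v$, a nonzero section $s\in H^0(X,pL)$ and a nonzero subspace $W\subseteq H^0(X,pL)$, put
\[
h_v(s)=\frac cp\,v(s)-A(v),\qquad h_v(W)=\frac cp\,v(W)-A(v).
\]
We write $h_E$ when $v=\ord_E$. Thus $h_E(s)>0$ says that $E$ is a non-lc place of $(X,\Delta+\frac cp\{s=0\})$. Note that $h_{av}=ah_v$ for $a>0$. Let $\Sigma_r=\{t\in\bR_{\ge0}^r\mid\sum t_i=1\}$.

\begin{lem}[Minimax] \label{lem:minimax}
Let $W_1,\dots,W_r\subseteq H^0(X,pL)$ be nonzero subspaces. Suppose that for every $t\in\Sigma_r$ there is a divisor $E$ over $X$ with $\sum t_ih_E(W_i)>0$. Then there is a divisor $E$ over $X$ with $h_E(W_i)>0$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Since
\[
h_E(W_1+W_2)=\min\{h_E(W_1),h_E(W_2)\},
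\]
it suffices to show that $W_1+W_2,W_3,\dots,W_r$ satisfy the hypothesis. So fix $(u,t_3,\dots,t_r)\in\Sigma_{r-1}$.

Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$, of all the $W_i$ and of $W_1+W_2$. Let $F_i$ be the fixed part of $\pi^*W_i$. The fixed part of $\pi^*(W_1+W_2)$ is $F=\min\{F_1,F_2\}$. Its moving part is base point free, so
\begin{equation} \label{eq:disjoint}
\Supp(F_1-F)\cap\Supp(F_2-F)=\emptyset.
\end{equation}
For $\theta\in[0,1]$ put
\[
B_\theta=\frac cp\Big(u(1-\theta)F_1+u\theta F_2+\sum_{i\ge3}t_iF_i\Big),\qquad Z_\theta=Z(B_\theta).
\]
Each $p\pi^*L-F_i$ is nef and $c\le1$, so $\pi^*L-B_\theta$ is nef. Thus $Z_\theta$ is nonempty by hypothesis and connected by Lemma \ref{lem:connected}. Since $B_\theta$ is affine in $\theta$, each irreducible component of $Z_\theta$ is a component of $Z_0$ or of $Z_1$.

A common component $E$ of $Z_0$ and $Z_1$ satisfies $u\,h_E(W_1+W_2)+\sum_{i\ge3}t_ih_E(W_i)>0$, which is what we want. Suppose that there is none. Then every component $E$ of $Z_0$ has $\ord_E(B_0)>A(E)\ge\ord_E(B_1)$, and hence $\ord_E(F_1)>\ord_E(F_2)$. So $Z_0\subseteq\Supp(F_1-F)$, and likewise $Z_1\subseteq\Supp(F_2-F)$. By \eqref{eq:disjoint}, $Z_0\cap Z_1=\emptyset$. Now the sets
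\[
U_j=\{\theta\in[0,1]\mid Z_\theta\text{ and }Z_j\text{ have a common component}\}\qquad(j=0,1)
\]
are open, nonempty, and cover $[0,1]$. They are disjoint because each $Z_\theta$ is a connected subset of $Z_0\sqcup Z_1$. This contradicts the connectedness of $[0,1]$.
\end{proof}

The minimax property lets us take midpoints of valuations, as far as finitely many sections are concerned.

\begin{lem}[Midpoints] \label{lem:midpoint}
Let $s_1,\dots,s_N\in H^0(X,mL)$ be nonzero, let $v,v'$ be divisorial valuations, and let $a_i<h_v(s_i)$ and $b_i<h_{v'}(s_i)$ be rational numbers. Then there is a divisorial valuation $w$ with $\frac12(a_i+b_i)<h_w(s_i)$ for all $i$.
\end{lem}

\begin{proof}
Put $z_i=\frac12(a_i+b_i)$ and $Q=\{t\in\Sigma_N\mid\sum t_iz_i\ge0\}$. We claim that some divisor $E$ over $X$ satisfies
\begin{equation} \label{eq:on Q}
\sum t_ih_E(s_i)>0\quad\text{for all }t\in Q.
\end{equation}
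We may assume $Q\neq\emptyset$. For a given $t\in Q$, one of $\sum t_ia_i$ and $\sum t_ib_i$ is nonnegative, so one of $\sum t_ih_v(s_i)$ and $\sum t_ih_{v'}(s_i)$ is positive. The vertices of the polytope $Q$ are rational. So for sufficiently divisible $q$, each vertex $t$ defines a section $\sigma_t=\prod s_i^{qt_i}$ of $qmL$, and $h_E(\sigma_t)=\sum t_ih_E(s_i)$ for every $E$. Lemma \ref{lem:minimax} therefore applies to the lines spanned by the $\sigma_t$. It gives an $E$ satisfying \eqref{eq:on Q} at the vertices, and hence on all of $Q$.

By \eqref{eq:on Q}, the convex hull of the points $(h_E(s_i),-z_i)\in\bR^2$ is disjoint from the closed quadrant $\bR_{\le0}^2$. Separating the two by a line, we find $\alpha,\beta\ge0$ with $\alpha h_E(s_i)-\beta z_i>0$ for all $i$. These inequalities are strict, so we may assume $\alpha,\beta>0$. Take $w=\frac\alpha\beta\,\ord_E$.
\end{proof}

What remains is Euclidean geometry.

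\begin{proof}[Proof of Theorem \ref{thm:common}]
Let $V=H^0(X,mL)$ and $N=\dim V$. Call a norm $\chi$ on $V$ \emph{admissible} if there is a divisorial valuation $v$ with $\chi(s)<h_v(s)$ for all $s\ne0$. It is enough to check this on a basis compatible with $\chi$, because $h_v(s+s')\ge\min\{h_v(s),h_v(s')\}$. If $\chi$ is admissible, then so are $\tau\chi$ for $\tau\in\bQ_{>0}$ and $\chi\circ g^*$ for $g\in\Gamma$. For a norm with weights $x_1,\dots,x_N$, set
\[
\Phi(\chi)=\sum_{i=1}^N(1-x_i)^2.
\]
Let $\mu\ge0$ be the infimum of $\Phi$ over the admissible norms.

By hypothesis, the values of some $h_E$ on some basis of $V$ have positive sum. Hence there is an admissible norm $\chi_0$ whose weights have positive sum. Then $\Phi(\tau\chi_0)<N$ for $0<\tau\ll1$, so $\mu<N$. Choose $\eta>0$ with $\mu+\eta^2+4N\eta\le N$, and an admissible norm $\chi$ with $\Phi(\chi)<\mu+\eta^2$. Let $v$ be a divisorial valuation with $\chi<h_v$. Let $s_1,\dots,s_N$ be a basis compatible with $\chi$, and let $D$ be its basis type divisor. Expanding the squares in $\Phi$ gives
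\begin{equation} \label{eq:positive}
\frac1N\sum\chi(s_i)\ge\frac{N-\Phi(\chi)}{2N}>2\eta.
\end{equation}

Let $g\in\Gamma$. The norm $\chi'=\chi\circ g^*$ is admissible, and $\Phi(\chi')=\Phi(\chi)$. Take a basis compatible with both $\chi$ and $\chi'$, with weights $a_i$ and $b_i$ respectively. By Lemma \ref{lem:midpoint}, the norm with weights $\frac12(a_i+b_i)$ in this basis is admissible. Therefore
\[
\mu\le\sum\Big(1-\frac{a_i+b_i}2\Big)^2=\Phi(\chi)-\frac14\sum(a_i-b_i)^2.
\]
It follows that $|a_i-b_i|<2\eta$ for all $i$, and so $\chi(g^*s)>\chi(s)-2\eta$ for every nonzero $s\in V$. Together with \eqref{eq:positive}, this yields
\[
c\cdot v(g^*D)-A(v)=\frac1N\sum h_v(g^*s_i)>\frac1N\sum\chi(g^*s_i)>\frac1N\sum\chi(s_i)-2\eta>0. \qedhere
\]
\end{proof}

\section{Equivariant K-stability} \label{sec:equivariant}

We return to the ground field $k$ and prove the results of the introduction.

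\begin{thm} \label{thm:delta}
If $(\Xkb,\Deltakb)$ is not K-semistable, then $\delta(\Xkb,\Deltakb)$ is the infimum of $A(E)/S(E)$ over the $G$-invariant geometrically irreducible lc places of complements $E$.
\end{thm}

The translates of the divisor $D$ in Theorem \ref{thm:common} span an invariant linear series. Tie-breaking extracts an invariant divisor from it.

\begin{lem} \label{lem:tiebreak}
Let $0\ne W\subseteq H^0(X,pL)$ be a $G$-invariant subspace, and suppose that
\[
\lambda:=\inf_E\frac{p\,A(E)}{\ord_E(W)}<1,
\]
where $E$ runs over the divisors over $\Xkb$. Then the infimum is attained by a $G$-invariant geometrically irreducible divisor over $X$ that is an lc place of a complement.
\end{lem}

\begin{proof}
Functorial resolution \cite[Theorems 3.35 and 3.36]{Kol07} gives a log resolution $\pi\colon Y\to X$ of $(X,\Delta)$ and $W$ that is a sequence of blowups with $G$-invariant centers over $k$. Let $E_1,\dots,E_l$ be the components over $\kbar$ of the resulting simple normal crossing divisor. They are permuted by $\Gamma$. We may assume that distinct $E_i$ in the same $\Gamma$-orbit are disjoint. Indeed, blow up the strict transforms of all strata of dimension $0,1,2,\dots$ in turn. Afterwards two components can meet only if they come from nested strata.

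Write the fixed part of $\pi^*W$ as $p\sum b_iE_i$. Then $\pi^*L-\sum b_iE_i$ is nef and $\max_ib_i/A(E_i)=1/\lambda>1$. By the construction of $\pi$, there are rational numbers $e_i\ge0$, constant on $\Gamma$-orbits, such that $\pi^*L-\sum e_iE_i$ is ample. Put
\[
d_i=(1-\epsilon)b_i+\epsilon e_i,\qquad M=\max_i\frac{d_i}{A(E_i)}.
\]
For $0<\epsilon\ll1$ we have $M>1$, and every index attaining $M$ also maximizes $b_i/A(E_i)$. Let $I$ be one $\Gamma$-orbit of indices attaining $M$, and set
\[
B=\frac1M\sum_{i=1}^ld_iE_i+\eta\sum_{i\in I}E_i.
\]
The divisor $\pi^*L-B$ is ample for $\eta=0$, and so it remains ample for small $\eta>0$. For such $\eta$ we have $Z(B)=\bigsqcup_{i\in I}E_i$. By Lemma \ref{lem:connected}, $I$ has a single element. The corresponding divisor $E$ is $\Gamma$-stable, so it descends to a $G$-invariant geometrically irreducible divisor on $Y$. It attains $\lambda$.

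Finally, let $H\in|W|$ and $H'\in|qL|$ be general members over $k$, where $qL$ is very ample. By Bertini's theorem on $Y$, the pair $(X,\Delta+\frac\lambda pH+\frac{1-\lambda}qH')$ is lc, and $E$ is an lc place of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Write $\delta=\delta(\Xkb,\Deltakb)$, so that $\delta<1$ by Theorem \ref{thm:criterion}(1). Fix $\epsilon>0$ and a rational number $c$ with $\delta<c<1$. Choose a divisor $E_0$ over $\Xkb$ with $A(E_0)<cS(E_0)$. Then choose $m$ so large that $A(E_0)<cS_m(E_0)$ and Theorem \ref{thm:criterion}(2) applies. The hypothesis of Theorem \ref{thm:common} now holds. Let $D=\frac1{mN}\sum\{s_i=0\}$ and $v$ be as in its conclusion.

Put $p=mN$, and let $W\subseteq H^0(\Xkb,pL)$ be the span of the sections $g^*(s_1\cdots s_N)$ for $g\in\Gamma$. This subspace is $\Gamma$-stable, hence defined over $k$ and $G$-invariant. Moreover $A(v)<\frac cp\,v(W)$. So Lemma \ref{lem:tiebreak} applies with $\lambda<c$. It gives a $G$-invariant geometrically irreducible lc place of a complement $E$ such that
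\[
A(E)=\frac\lambda p\,\ord_E(W)\le c\cdot\ord_E(D)\le c\,S_m(E)\le c(1+\epsilon)S(E).
\]
Since $A(E)/S(E)\ge\delta$ for every $E$, the theorem follows on letting $c\to\delta$ and $\epsilon\to0$.
\end{proof}

\begin{cor} \label{cor:equivariant}
If $(X,\Delta)$ is $G$-equivariantly K-semistable, then it is K-semistable over $\kbar$. The same holds for K-polystability, provided that $G$ is reductive.
\end{cor}

\begin{proof}
If $(\Xkb,\Deltakb)$ is not K-semistable, then Theorems \ref{thm:criterion}(1) and \ref{thm:delta} give a $G$-invariant geometrically irreducible lc place of a complement $E$ with $A(E)<S(E)$. By Proposition \ref{prop:tc}, $(X,\Delta)$ is not $G$-equivariantly K-semistable. This proves the first statement.

Now let $G$ be reductive and let $(X,\Delta)$ be $G$-equivariantly K-polystable. By the first statement, $(\Xkb,\Deltakb)$ is K-semistable. So a $k$-basis of $H^0(X,mL)$ defines a $k$-point $x$ of the scheme $P$ in Theorem \ref{thm:moduli}. This point is fixed by the image $G'$ of $G$ in $\PGL_N$, which is reductive. Let $O$ be the $\PGL_N$-orbit of $x$, and let $\overline O$ be its closure in $P$.

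The variety $\overline O$ is affine. Indeed, over $\kbar$, let $f$ be the morphism from $P$ to the good moduli space. It is the composite of the affine morphism $P\to[P/\PGL_N]$ with the good moduli space morphism, so $f_*$ is exact on quasi-coherent sheaves. By Serre's criterion \cite[Section 3]{Alp13}, $f$ is affine, and $\overline O$ is a closed subset of one of its fibers.

Suppose that $(\Xkb,\Deltakb)$ is not K-polystable. Then $C=\overline O\setminus O$ is nonempty, closed, invariant and defined over $k$. By Theorem \ref{thm:kempf}, there is a one-parameter subgroup $\rho$ over $k$, commuting with $G'$, such that $t\mapsto\rho(t)x$ extends to a morphism $\bA^1\to\overline O$ sending $0$ into $C$. Pull back the universal family along this morphism, and polarize it by a multiple of $-(K_{\cX/\bA^1}+\Delta_\cX)$. The result is a $G$-equivariant test configuration of $(X,\Delta)$. Over $\kbar$, its central fiber is a K-semistable log Fano pair that is not isomorphic to $(\Xkb,\Deltakb)$. In particular the test configuration is not a product.

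Its Futaki invariant equals that of the product test configuration of the central fiber defined by $\rho$. This number changes sign when $\rho$ is inverted, so it vanishes by the K-semistability of the central fiber. This contradicts the $G$-equivariant K-polystability of $(X,\Delta)$.
\end{proof}

\end{document}
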